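\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\br}{\mathbb{R}}
\newcommand{\sph}{\mathcal{S}^{p-1}}
\newcommand{\T}{^{\intercal}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\var}{\mathrm{var}}
\newcommand{\eps}{\varepsilon}
\newcommand{\muS}{\hat\mu_{\mathrm{S}}}
\newcommand{\muT}{\hat\mu_{\mathrm{T}}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{The Price of Affine Equivariance in Robust Estimation\\ of a Gaussian Mean}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the estimation of the mean of $N(\mu,\Sigma)$ in $\br^p$ from $n$ observations, a fraction $\eps$ of which have been replaced by an adversary. The optimal Euclidean error does not depend on $p$, and Minsker and Shen asked whether Tukey's median attains it. We show that no affine equivariant estimator does, and we determine the exact loss. For every $\Sigma$, and for $\eps$ and $p/n$ below an absolute constant, the best equivariant error is of order
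$\sqrt{\tr(\Sigma)/n}+\|\Sigma\|^{1/2}\big[\sqrt{\eps p/n}+\eps\sqrt{\log\{e+p/(n\eps^2)\}}\,\big]$.
Both bounds come from analyzing one-dimensional projections. The optimal estimator needs neither $\eps$ nor $\Sigma$, and with high probability it equals the sample mean on clean data. We also prove that Tukey's median misses even this slower rate by an unbounded factor.
\end{abstract}

\noindent{\bf Keywords}: Adversarial contamination; Affine equivariance; Neyman's smooth test; Projection pursuit; Tukey's median

\section{Introduction}

Let $X=(X_1,\ldots,X_n)$ be a random sample from $N(\mu,\Sigma)$ in $\br^p$, with $\mu$ and $\Sigma$ both unknown. We observe a {\it $k$-contamination} of $X$, that is, any random sample $Y$ with $Y_i\neq X_i$ for at most $k$ indices. The replacements may depend on $X$, $\mu$ and $\Sigma$. Write $\eps=k/n$, and measure the error of an estimator $T$ by
\[
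R_k(T,\Sigma)=\inf\big\{r\geq0: P(|T(Y)-\mu|>r)\leq 1/4 \mbox{ for all $\mu$ and all $k$-contaminations } Y\big\}.
\]
Minasyan and Zhivotovskiy (2023) constructed an estimator with the optimal, dimension-free error
\begin{equation}\label{benchmark}
R_k(T,\Sigma)\lesssim \sqrt{\tr(\Sigma)/n}+\|\Sigma\|^{1/2}\eps ,
\end{equation}
provided that $\eps$ and $\tr(\Sigma)/(n\|\Sigma\|)$ are below a small constant. The classical robust estimators of location, on the other hand, are designed to be {\it affine equivariant}:
\begin{equation}\label{equivariance}
T(Ax_1+b,\ldots,Ax_n+b)=A\,T(x_1,\ldots,x_n)+b
\end{equation}
for all nonsingular $A$ and all $b\in\br^p$. We ask whether \eqref{benchmark} and \eqref{equivariance} can hold together.

\subsection{Tukey's median}

The natural candidate is Tukey's median $\muT$ (Tukey, 1975; Donoho and Gasko, 1992), the barycenter of the maximizers of the depth
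\[
D_n(x)=\min_{|u|=1}\frac1n\sum_{i=1}^n I\{u\T(Y_i-x)\geq0\}.
\]
Chen, Gao and Ren (2018) showed that its error in the Mahalanobis norm has the optimal order $\sqrt{p/n}+\eps$. Depersin and Lecu\'e (2023) obtained a similar bound for the Stahel--Donoho estimator.

Minsker and Shen (2024, Section 2) posed the question whether $\muT$ also obeys the Euclidean bound \eqref{benchmark}, in its high-probability form. They gave an affirmative answer for $\eps=0$ and for $\eps\geq\sqrt{p/n}$. In between, they proved a bound for fixed $p$ and $n\to\infty$ whose contamination term has a constant depending on $p$. A Hodges--Lehmann version of $\muT$, which is also equivariant, was recently studied by Minsker and Yao (2026). To our knowledge, the range $0<\eps<\sqrt{p/n}$ has remained open.

\subsection{General equivariant estimators}

We answer the question in the negative for all estimators satisfying \eqref{equivariance}, and we find the rate that replaces \eqref{benchmark}. Put $\Delta(0,\gamma)=0$ and
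\begin{equation}\label{Delta}
\Delta(\eps,\gamma)=\sqrt{\eps\gamma}+\eps\sqrt{\log(e+\gamma/\eps^2)} .
\end{equation}
Theorems~\ref{thm.lower} and \ref{thm.upper} show that for each $\Sigma$ the best equivariant error is of exact order
\[
\sqrt{\tr(\Sigma)/n}+\|\Sigma\|^{1/2}\Delta(\eps,p/n).
\]
In the worst case this exceeds \eqref{benchmark} by a factor of order $\sqrt{\log(ep)}+(p^2/n)^{1/4}$, which diverges however slowly $p$ grows. Theorem~\ref{thm.tukey} shows that Tukey's median is not optimal even among equivariant estimators.

Our ratio-density notation and the form of our test statistic follow Zhou, Zheng and Zhang (2015), who studied two-sample testing. They describe the difference between two laws along a projection by the smooth components of a ratio density, in the sense of Neyman (1937), and maximize over directions and components. In our problem the affine group absorbs the first two components. The remaining ones are hidden by the search over directions as long as their total energy is below a small multiple of $p/n$. This gives the logarithmic term of the lower bound. The upper bound is attained by inverting a maximum-type test of the same kind.

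Two earlier lower bounds are close to ours. Chen and Cherapanamjeri (2023) showed that equivariance costs a factor $\sqrt p$ in the worst case over all distributions with finite covariance. Their hard distributions are not Gaussian. For $\Sigma=I_p$, Iverson, Kamath, Mouzakis and Smith (2026) showed that contamination can displace any rate-optimal estimator by order $\eps+\sqrt{\eps p/n}$, which is tight up to logarithmic factors. That displacement has no prescribed direction, so it does not by itself bound $R_k(T,\Sigma)$ from below. We produce the displacement along the leading eigenvector of $\Sigma$ and identify the logarithmic term. Without that term there would be no conflict with \eqref{benchmark} when $p\leq\sqrt n$.

\subsection{Organization of the paper}

Section~\ref{method.sec} introduces the smooth alternatives and constructs the estimator. The results are stated in Section~\ref{theory.sec} and discussed in Section~\ref{discussion.sec}. Section~\ref{proof.sec} contains their proofs, apart from two lemmas that are deferred to Section~\ref{lemma.sec}.

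\medskip\noindent
{\sc Notation.} We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|$ for the operator norm and $\sph$ for the unit sphere. A sample $z=(z_1,\ldots,z_n)$ is identified with the $n\times p$ matrix with rows $z_i\T$, and $\bar z$ is its mean. The letter $g$ stands for a $N(0,1)$ variable, $\Phi$ for its distribution function, and $Z$ for a sample of size $n$ from $N(0,I_p)$. The constants $c,C>0$ are absolute and may change from line to line. The relation $a\lesssim b$ means $a\leq Cb$, and $a\asymp b$ means $a\lesssim b\lesssim a$.

\section{Estimating the mean by a smooth test}\label{method.sec}

\subsection{Smooth alternatives along a projection}\label{alternative.sec}

Let $h_0,h_1,\ldots$ be the orthonormal Hermite polynomials. The functions $\psi_j=h_j\circ\Phi^{-1}$ form an orthonormal basis of $L_2(0,1)$. For a square integrable probability density $\rho=1+\sum_{j\geq1}\theta_j\psi_j$ on $(0,1)$ and for $v\in\sph$, let $P_v$ be the law with density $x\mapsto\rho(\Phi(v\T x))$ relative to $N(0,I_p)$. Thus $\rho$ is the ratio density along $v$, and the $\theta_j$ are its smooth components. By Mehler's formula,
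\begin{equation}\label{mehler}
E\big\{\rho(\Phi(u\T Z_1))\,\rho(\Phi(v\T Z_1))\big\}=1+\sum_{j\geq1}\theta_j^2\,(u\T v)^j .
\end{equation}

The following heuristic explains \eqref{Delta}. Shift a fraction $\eps$ of the observations by $av$. This moves the mean by $\eps a$ and creates components of total energy about $\eps^2e^{a^2}$. An affine map removes $\theta_1$ and $\theta_2$. If $\eps^2e^{a^2}\ll p/n$, the other components do not reveal $v$, and an equivariant estimator has to follow the mean. The largest admissible $a$ is of order $\sqrt{\log\{p/(n\eps^2)\}}$.

\subsection{Oracle procedure}

Suppose for the moment that $\mu$ and $\Sigma$ are known, so that the data can be standardized. We need a test of normality that is sensitive to the tails of every projection. Hermite scores of high degree are unsuitable, because a single observation can dominate their supremum over directions. We use the Lipschitz scores $x\mapsto(x-s)_+$ instead.

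Let $\tau(s)=E(g-s)_+$. Fix a confidence parameter $t\geq1$, let $C_0$ be the absolute constant of Proposition~\ref{prop.accept}, and set
\[
\delta=C_0\sqrt{\frac{p+t}{n}},\qquad w(s)=\delta e^{-s^2/32}+\frac{\delta^2}{1+s}.
\]
For a sample $z$, define
\begin{equation}\label{statistic}
\Psi(z)=\sup_{u\in\sph}\,\sup_{s\geq0}\,\frac1{w(s)}\bigg|\frac1n\sum_{i=1}^n(u\T z_i-s)_+-\tau(s)\bigg| .
\end{equation}
The test accepts $z$ if $\Psi(z)\leq1$.

\subsection{Data-driven procedure}

As $\mu$ and $\Sigma$ are unknown, we accept a sample if some standardization of it passes the test. The accepted samples form the set
\[
\mathcal G=\big\{(Az_1+b,\ldots,Az_n+b): \Psi(z)\leq1,\ \det A\neq0,\ b\in\br^p\big\}.
\]
Let $\hat k$ be the smallest number of observations that must be replaced to bring $Y$ into $\mathcal G$, and let
\[
M(Y)=\big\{\bar x: x\in\mathcal G,\ \#\{i:x_i\neq Y_i\}=\hat k\big\}.
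\]
If $M(Y)$ is bounded, the {\it Smooth} estimator $\muS(Y)$ is the barycenter of its closed convex hull, taken within its affine hull. Otherwise we put $\muS(Y)=\bar Y$.

The set $\mathcal G$ is affine invariant, so $\muS$ satisfies \eqref{equivariance}. It is also $\sigma$-compact, which makes $\hat k$, the support function of $M(Y)$ and hence $\muS$ Borel measurable. Projecting the data onto a set of well-behaved samples is a familiar device; see Donoho and Liu (1988) and Steinhardt, Charikar and Valiant (2018). The sharp rate comes from the choice of $\mathcal G$.

\section{Theoretical properties}\label{theory.sec}

The following conditions are in force throughout.

\begin{assumption}\label{assumption}
(i) $X_1,\ldots,X_n$ are independent $N(\mu,\Sigma)$ vectors and $\Sigma$ is nonsingular. (ii) $1\leq p\leq n$, $0\leq k\leq n$ and $\eps=k/n$.
\end{assumption}

\subsection{A lower bound for equivariant estimators}

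\begin{theorem}\label{thm.lower}
Under Assumption~\ref{assumption}, every affine equivariant estimator $T$ satisfies, for every $\Sigma$,
\[
R_k(T,\Sigma)\gtrsim\sqrt{\tr(\Sigma)/n}+\|\Sigma\|^{1/2}\Delta(\eps,p/n).
\]
\end{theorem}

\begin{remark}\label{rem.negative}
Take $\Sigma=\mathrm{diag}(1,p^{-1},\ldots,p^{-1})$ and $k=\lceil\sqrt n\,\rceil$. The right side of \eqref{benchmark} is of order $n^{-1/2}$, whereas
\[
R_k(T,\Sigma)\gtrsim n^{-1/2}\big\{\sqrt{\log(ep)}+(p^2/n)^{1/4}\big\}.
\]
So \eqref{benchmark} fails along every sequence with $n\geq p\to\infty$. This applies to Tukey's median and answers the question of Minsker and Shen (2024).
\end{remark}

\subsection{Properties of $\muS$}

The next theorem shows that $\muS$ stays close to the mean of the unobserved clean sample, at all contamination levels at once.

\begin{theorem}\label{thm.upper}
There is an absolute constant $c_0>0$ with the following property. Suppose that Assumption~\ref{assumption} holds and $p+t\leq c_0n$. Then with probability at least $1-e^{-t}$, for all $k\leq c_0n$ and all samples $Y$ differing from $X$ in at most $k$ observations,
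\[
\big|\Sigma^{-1/2}\{\muS(Y)-\bar X\}\big|\lesssim\Delta\Big(\frac kn,\frac{p+t}n\Big).
\]
\end{theorem}

Since $P\{|\bar X-\mu|>3\sqrt{\tr(\Sigma)/n}\}\leq1/9$ and $e^{-3}+1/9<1/4$, the two theorems combine as follows.

\begin{corollary}\label{cor.rate}
If $p+3\leq c_0n$ and $k\leq c_0n$, then for every nonsingular $\Sigma$,
\begin{equation}\label{rate}
\inf_{T}R_k(T,\Sigma)\asymp\sqrt{\frac{\tr(\Sigma)}n}+\|\Sigma\|^{1/2}\bigg\{\sqrt{\frac{\eps p}n}+\eps\sqrt{\log\Big(e+\frac p{n\eps^2}\Big)}\bigg\},
\end{equation}
where the infimum is over affine equivariant estimators. The single estimator $\muS$ with $t=3$ attains this order for all such $k$ and $\Sigma$.
\end{corollary}

\begin{remark}
We have $\Delta(\eps,\gamma)\lesssim\eps+\sqrt\gamma$. Equivariance therefore costs only a constant factor when $\eps\geq\sqrt{p/n}$ or $\tr(\Sigma)\asymp p\|\Sigma\|$, in agreement with earlier results. Also, $\Delta(\eps,p/n)/(\eps+n^{-1/2})\lesssim\sqrt{\log(ep)}+(p^2/n)^{1/4}$ for all $\eps$, so the example in Remark~\ref{rem.negative} is the worst one.
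\end{remark}

\subsection{Properties of $\muT$}

Our last result concerns large fixed $p$ and $n\to\infty$, the regime of Minsker and Shen (2024). It shows that the error of Tukey's median can be as large as $\eps^{1/2}(p/n)^{1/4}\|\Sigma\|^{1/2}$, up to a constant.

\begin{theorem}\label{thm.tukey}
Let $0<\lambda\leq1$ and $k=\lceil\lambda\sqrt{np}\,\rceil$. There exist $p_0(\lambda)$ and $n_0(\lambda,p)$ such that for $p\geq p_0(\lambda)$, $n\geq n_0(\lambda,p)$ and every nonsingular $\Sigma$,
\[
R_k(\muT,\Sigma)\gtrsim\sqrt{\lambda\|\Sigma\|\,p/n}.
\]
\end{theorem}

\begin{remark}
If $\tr(\Sigma)\leq2\|\Sigma\|$, $p\geq\lambda^{-2}$ and $n$ is large, then \eqref{rate} is of order $\lambda\sqrt{\log(e/\lambda)\,\|\Sigma\|\,p/n}$. Hence $R_k(\muT,\Sigma)/R_k(\muS,\Sigma)\gtrsim\{\lambda\log(e/\lambda)\}^{-1/2}$, which is unbounded as $\lambda\to0$.
\end{remark}

\section{Discussion}\label{discussion.sec}

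An estimator that attains \eqref{benchmark} can give special protection to the few directions of large variance. An equivariant estimator behaves as if the data were isotropic, so it has to protect all directions alike. Corollary~\ref{cor.rate} gives the exact order of the resulting loss.

Several questions are not settled here. We know no polynomial-time algorithm for $\muS$, and we have not optimized $c_0$. The term $\sqrt{\eps p/n}$ is obtained with dependent outliers, so the rate under Huber's i.i.d.\ contamination may be smaller when $\eps<p/n$. Finally, Theorem~\ref{thm.tukey} is only a lower bound, and the exact rate of Tukey's median for all $(n,p,\eps)$ remains unknown.

\section{Proof of the main results}\label{proof.sec}

We use Gaussian concentration, Anderson's inequality, the Sudakov--Fernique inequality, Dudley's entropy bound and the Donsker property of half-spaces in their standard forms; see van der Vaart and Wellner (1996). The four propositions stated below are proved in Section~\ref{prop.sec}.

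\subsection{Proof of Theorem~\ref{thm.lower}}

The first proposition makes precise the sense in which higher components are hidden.

\begin{proposition}\label{prop.hidden}
There is an absolute constant $\kappa>0$ with the following property. Let $\rho$ be as in Section~\ref{alternative.sec}, with $\theta_1=\theta_2=0$ and $\sum_j\theta_j^2\leq\kappa p/n$. Let $v$ be uniform on $\sph$ and, given $v$, let $\tilde Z$ be a sample of size $n$ from $P_v$. Then the laws of $\tilde Z$ and $Z$ are within total variation distance $1/20$, and every $\sph$-valued statistic $\hat v=\hat v(\tilde Z)$ satisfies $E(v\T\hat v)^2\leq2/p$.
\end{proposition}

\noindent{\it Step 1.} By translation equivariance, $T(X)-\bar X$ is a function of the residuals $X_i-\bar X$ and is thus independent of $\bar X$. Anderson's inequality gives $P(|T(X)-\mu|\leq x)\leq P(|\bar X-\mu|\leq x)$. The variable $Q=n|\bar X-\mu|^2/\tr(\Sigma)$ is a convex combination of independent $\chi_1^2$ variables, so $P(Q\leq1/8)\leq e^{1/2}Ee^{-4Q}\leq e^{1/2}/3<3/4$. Hence $R_k(T,\Sigma)\geq\sqrt{\tr(\Sigma)/(8n)}$.

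Now let $k\geq1$ and fix any $r>R_k(T,\Sigma)/\|\Sigma\|^{1/2}$, so that $r\geq(8n)^{-1/2}$. It remains to prove $r\gtrsim\Delta(\eps,p/n)$. If $Z'$ is a $k$-contamination of $Z$ and $Y_i=\mu+\Sigma^{1/2}Z_i'$, then $|T(Y)-\mu|\geq\|\Sigma\|^{1/2}|v\T T(Z')|$ for a leading unit eigenvector $v$ of $\Sigma$. By orthogonal equivariance, it follows that
\begin{equation}\label{directional}
P\{|v\T T(Z')|>r\}\leq1/4\quad\mbox{for all $v\in\sph$ and all $k$-contaminations $Z'$ of $Z$}.
\end{equation}
Take $Z'=Z$ and average over a uniform $v$. A coordinate of $v$ is at least $1/(4\sqrt p)$ in absolute value with probability at least $3/4$. Therefore
\begin{equation}\label{norm}
P\{|T(Z)|>4r\sqrt p\}\leq1/3 .
\end{equation}

\medskip\noindent{\it Step 2.} We show that $r\gtrsim\sqrt{\eps p/n}$, by a correlation argument in the spirit of Dwork et al.\ (2015). Take, independently of each other and of $Z$, a uniform $v\in\sph$, a uniform $k$-subset $S$ of $\{1,\ldots,n\}$, and $k$ standard Gaussian vectors, labelled $(W_i)_{i\in S}$, with mean $\bar W$. Put
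\[
Z_i'=W_i-\bar W+|\bar W|\,v\quad(i\in S),\qquad Z_i'=Z_i\quad(i\notin S).
\]
For each fixed $v$ this is a $k$-contamination. Unconditionally, $|\bar W|v$ has the law of $\bar W$ and is independent of the $W_i-\bar W$. Thus $Z'$ has the law of $Z$ and is independent of $S$. Moreover, $\zeta=\sum_{i\in S}Z_i'$ equals $|\zeta|v$.

Write $T'=T(Z')$. Given $Z'$, the variable $\zeta\T T'$ is the total of a simple random sample. It has mean $k(\bar Z')\T T'$ and variance at most $k\|Z'\|^2|T'|^2/n$. Recall that $E\|Z'\|\leq2\sqrt n$ and that $T'-\bar Z'$ is independent of $\bar Z'$. Hence, for a large absolute $C$, the inequalities
\begin{gather*}
|\zeta|\leq C\sqrt{kp},\qquad p/(Cn)\leq|\bar Z'|^2\leq Cp/n,\\
|\zeta\T T'-k(\bar Z')\T T'|\leq C\sqrt k\,|T'|,\qquad |(\bar Z')\T(T'-\bar Z')|\leq C|T'-\bar Z'|/\sqrt n
\end{gather*}
hold together with probability at least $9/10$. By \eqref{directional} and \eqref{norm}, with positive probability we also have $|v\T T'|\leq r$ and $|T'|\leq4r\sqrt p$. On this event $|T'-\bar Z'|\lesssim r\sqrt p$, and
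\[
\frac{kp}{Cn}\leq k|\bar Z'|^2\leq|\zeta|\,|v\T T'|+C\sqrt k\,|T'|+\frac{Ck}{\sqrt n}|T'-\bar Z'|\lesssim r\sqrt{kp}.
\]
So $r\gtrsim\sqrt{kp}/n=\sqrt{\eps p/n}$.

\medskip\noindent{\it Step 3.} Put $\eta=\eps/20$, and let $\nu$ be a law within total variation distance $\eta$ of $N(0,I_p)$. A sample $Z^\nu$ from $\nu$ can be coupled with $Z$ so that the expected number of differing observations is at most $k/20$. More than $k$ of them differ with probability at most $1/20$, so \eqref{directional} gives
\begin{equation}\label{iid}
P\{|v\T T(Z^\nu)|>r\}\leq3/10\quad\mbox{for all }v\in\sph .
\end{equation}
For $\nu=N(\eta v,I_p)$ this reads $P\{|\eta+v\T T(Z)|>r\}\leq3/10$. Together with \eqref{directional}, it yields $\eta\leq2r$. This completes the proof if $p/(n\eps^2)\leq K$, where $K\geq e^2$ is an absolute constant chosen below.

Suppose that $p/(n\eps^2)>K$. Define $a\geq1$ by $a^2=\frac12\log\{p/(n\eps^2)\}$. Since $p\leq n$, we have $\eta a^2\leq\eta\log(1/\eps)\leq1/20$. Let
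\[
\nu_v=(1-\eta)N(0,I_p)+\eta N(av,I_p).
\]
Its projection on $v$ has mean $m=\eta a$ and variance $\sigma^2=1+\eta(1-\eta)a^2$. Thus $\nu_v$ is the image, under the affine map $x\mapsto x+\{(\sigma-1)v\T x+m\}v$, of a law $P_v$ whose projection on $v$ is
\[
(1-\eta)N(-m/\sigma,1-\beta)+\eta N((a-m)/\sigma,1-\beta),\qquad\beta=1-\sigma^{-2}\leq\eta a^2 .
\]
This projection has mean zero and variance one, so $\theta_1=\theta_2=0$. The chi-square divergence of $N(b,1-\beta)$ from $N(0,1)$ is $(1-\beta^2)^{-1/2}e^{b^2/(1+\beta)}-1$. The triangle inequality in $L_2$ therefore gives
\[
\Big(\sum_j\theta_j^2\Big)^{1/2}\lesssim\beta+m+\eta e^{a^2/2}\lesssim\eta e^{a^2/2}\leq K^{-1/4}\sqrt{p/n}.
\]
Choose $K$ so large that Proposition~\ref{prop.hidden} applies, and let $(v,\tilde Z)$ be as in that proposition. Write $T(\tilde Z)=|T(\tilde Z)|\hat v$ with $\hat v\in\sph$. By \eqref{norm} and the proposition,
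\[
P\{|T(\tilde Z)|>4r\sqrt p\}\leq\tfrac13+\tfrac1{20},\qquad P\{|v\T\hat v|>5/\sqrt p\}\leq\tfrac2{25}.
\]
By \eqref{iid} and \eqref{equivariance}, $P\{|m+\sigma v\T T(\tilde Z)|>r\}\leq3/10$. These three probabilities sum to less than one, so $m\leq r+20\sigma r\leq22r$. Hence $r\gtrsim\eps a$, which together with Step 2 proves the theorem. \qed

\subsection{Proof of Theorem~\ref{thm.upper}}

We need to know that clean data pass the test, and that two accepted samples with many observations in common have close means. Call a vector $z\in\br^n$ {\it regular} if
\[
\bigg|\frac1n\sum_{i=1}^n(\pm z_i-s)_+-\tau(s)\bigg|\leq w(s)\quad\mbox{for all $s\geq0$ and both signs}.
\]

\begin{proposition}\label{prop.accept}
If $C_0$ is a sufficiently large absolute constant, then $P\{\Psi(Z)\leq1\}\geq1-e^{-t}$.
\end{proposition}

\begin{proposition}\label{prop.stable}
Let $z,z'\in\br^n$ be regular, $m\in\br$, $\sigma>0$ and $\eps>0$. Suppose that $z_i\neq m+\sigma z_i'$ for at most $\eps n$ indices. If $\delta+\eps$ is below a sufficiently small absolute constant, then $|\bar z-m-\sigma\bar z'|\lesssim\Delta(\eps,\delta^2)$.
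\end{proposition}

By equivariance we may take $X=Z$. We work on the event $\Psi(Z)\leq1$, on which $Z\in\mathcal G$ and $\hat k\leq k$. If $k=0$, then $M(Y)=\{\bar Z\}$ and we are done.

Otherwise, let $x\in\mathcal G$ differ from $Y$ in $\hat k$ observations, and so from $Z$ in at most $2k$. Write $x_i=Az_i+b$ with $\Psi(z)\leq1$. For $u\in\sph$, put $m=u\T b$, $\sigma=|A\T u|$ and $u'=A\T u/\sigma$. Then $u\T x_i=m+\sigma(zu')_i$, and both $Zu$ and $zu'$ are regular. For small $c_0$, Proposition~\ref{prop.stable} gives
\[
|u\T(\bar x-\bar Z)|\lesssim\Delta(2k/n,\delta^2)\lesssim\Delta(k/n,(p+t)/n).
\]
So $M(Y)$ lies in a ball around $\bar Z$ with radius of this order, and so does $\muS(Y)$. \qed

\subsection{Proof of Theorem~\ref{thm.tukey}}

Expand $\mathrm{sgn}=\sum_ja_jh_j$. Then $\sum_ja_j^2q^j=(2/\pi)\arcsin q$, $a_1=\sqrt{2/\pi}$ and $a_3^2=1/(3\pi)$. Let $H$ be the continuous centered Gaussian process on $\sph$ that carries the components beyond the first:
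\[
E\{H(u)H(u')\}=\xi(u\T u'),\qquad\xi(q)=\sum_{j\geq3}a_j^2q^j=\frac2\pi(\arcsin q-q).
\]

\begin{proposition}\label{prop.field}
{\rm(i)} For $v\in\sph$ and $s>0$,
\[
E\sup_u\{H(u)+a_1s\sqrt p\,u\T v\}\leq E\sup_uH(u)+Cs^2\sqrt p .
\]
{\rm(ii)} As $p\to\infty$, with $L$ ranging over the subspaces of dimension $p-2$,
\[
E\inf_L\sup_{u\in\sph\cap L}H(u)\geq E\sup_uH(u)-o(\sqrt p).
\]
\end{proposition}

Let $v$ be a leading unit eigenvector of $\Sigma$. As in Step 1 of the proof of Theorem~\ref{thm.lower}, it suffices to contaminate $Z$ and bound $v\T\muT$ from below. Let $N=n-k$, and replace the last $k$ observations by copies of
\[
y=\frac1N\sum_{i\leq N}Z_i+s\sqrt{p/N}\,v,
\]
where $s>0$ is chosen below. Put $U_N(u)=N^{-1/2}\sum_{i\leq N}[1-2I\{u\T(Z_i-y)\geq0\}]$. The depth of $y$ in the contaminated sample satisfies
\[
nD_n(y)=k+\tfrac12\big\{N-\sqrt N\sup_uU_N(u)\big\}.
\]

Let $x\neq y$, and let $u$ be a unit vector orthogonal to $x-y$. The half-space $\{z:u\T(z-x)\geq0\}$ has $y$ on its boundary. Tilting $u$ slightly towards $x-y$ excludes $y$ and admits no new $Z_i$. Hence $nD_n(x)\leq\frac12\{N-\sqrt NU_N(u)\}$. It follows that $y$ is the unique deepest point whenever
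\[
\Gamma_N:=\sup_uU_N(u)-\inf_{L\perp v}\sup_{u\in\sph\cap L}U_N(u)<2\lambda\sqrt p,
\]
where $\dim L=p-2$, because $2\lambda\sqrt p\leq2k/\sqrt N$.

Fix $p$ and let $n\to\infty$. We have $y=O_P(N^{-1/2})$ and $2\Phi'(0)=a_1$. By the asymptotic equicontinuity of the half-space empirical process, uniformly in $u$,
\[
U_N(u)=-\frac1{\sqrt N}\sum_{i\leq N}\{\mathrm{sgn}(u\T Z_i)-a_1u\T Z_i\}+a_1s\sqrt p\,u\T v+o_P(1).
\]
Thus $U_N$ converges weakly in the uniform norm to $H(u)+a_1s\sqrt p\,u\T v$, and $\Gamma_N$ converges in law to the same functional $\Gamma\geq0$ of this limit.

By Proposition~\ref{prop.field}, $E\Gamma\leq\{Cs^2+o(1)\}\sqrt p$ as $p\to\infty$. Take $s^2=\lambda/(2C)$, and take $p$ so large that $E\Gamma\leq\lambda\sqrt p$ and $s\sqrt p\geq4$. Markov's inequality and the portmanteau theorem give $\liminf_nP(\muT=y)\geq1/2$. Also, $v\T y>\frac s2\sqrt{p/n}$ with probability at least $\Phi(2)>0.97$. For large $n$, both events occur with probability greater than $1/4$. \qed

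\subsection{Proof of Propositions~\ref{prop.hidden}--\ref{prop.field}}\label{prop.sec}

\subsubsection{Proof of Proposition~\ref{prop.hidden}}

We use \eqref{mehler} for a hidden direction, as in Diakonikolas, Kane and Stewart (2017). Let $\ell_v(Z)=\prod_i\rho(\Phi(v\T Z_i))$ be the likelihood ratio, let $v'$ be an independent copy of $v$, and put $q=v\T v'$. Then
\[
E_Z(\ell_v\ell_{v'})=\Lambda(q):=\Big(1+\sum_{j\geq3}\theta_j^2q^j\Big)^n .
\]
The sum is at most $\kappa p|q|^3/n$ in absolute value, and its even part is at most $\kappa pq^4/n$. Since $|(1+x)^n-1-nx|\leq(nx)^2e^{n|x|}$,
\[
\big|\tfrac12\{\Lambda(q)+\Lambda(-q)\}-1\big|\leq\kappa pq^4+\kappa^2p^2q^6e^{\kappa pq^2}.
\]
The variable $q$ is symmetric, $Eq^2=1/p$, and $Eq^{2j}\leq E(g^2/p)^j$ for all $j$. For $\kappa\leq1/4$ it follows that
\begin{equation}\label{moments}
E\Lambda(q)-1\lesssim\kappa/p,\qquad E\{(q^2-1/p)\Lambda(q)\}=E[(q^2-1/p)\{\Lambda(q)-1\}]\lesssim\kappa/p^2 .
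\end{equation}

The first quantity in \eqref{moments} is the chi-square divergence of the law of $\tilde Z$ from that of $Z$. This gives the first claim for small $\kappa$. The second quantity is the expected squared Frobenius norm of $B(Z)=E_v\{\ell_v(Z)(vv\T-I_p/p)\}$. Hence
\[
E(v\T\hat v)^2=\frac1p+E\{\hat v(Z)\T B(Z)\hat v(Z)\}\leq\frac{1+C\sqrt\kappa}p,
\]
which gives the second claim. \qed

\subsubsection{Proof of Proposition~\ref{prop.accept}}

Let $\mathcal K$ be the closed set of $z\in\br^n$ such that
\[
\sup_{s\geq0}e^{s^2/8}\bigg|\frac1n\sum_i(z_i-s)_+-\tau(s)\bigg|\leq\frac{12}{\sqrt n}\quad\mbox{and}\quad\frac1n\sum_ie^{z_i^2/4}\leq12 .
\]
Let $z\sim N(0,I_n)$ have empirical distribution function $F_n$. The supremum is at most $\int_0^\infty e^{x^2/8}|F_n(x)-\Phi(x)|\,dx$. This integral has mean at most $\sqrt{2\pi/n}$, because $E|F_n(x)-\Phi(x)|\leq n^{-1/2}e^{-x^2/4}$. Also $Ee^{g^2/4}=\sqrt2$. By Markov's inequality, $P(z\in\mathcal K)>1/2$. The function $f=\mathrm{dist}(\cdot,\mathcal K)$ is $1$-Lipschitz and $f(z)$ has median zero, so $Ef(z)\leq1$.

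\begin{lemma}\label{lem.lipschitz}
Let $f:\br^n\to\br$ be $1$-Lipschitz and $z\sim N(0,I_n)$. With probability at least $1-e^{-t}$,
$\sup_{u\in\sph}f(Zu)\leq Ef(z)+C\sqrt p+\sqrt{2t}$.
\end{lemma}

On the event of the lemma, every $Zu$ can be written as $z+b$, where $z\in\mathcal K$ and $|b|\leq\delta_0\sqrt n$ with $\delta_0=C\sqrt{(p+t)/n}$. For $s>0$,
\[
|(z_i+b_i-s)_+-(z_i-s)_+|\leq|b_i|\,I(|z_i|>s/2)+|b_i|\,I(|b_i|>s/2).
\]
The proportion of indices with $|z_i|>s/2$ is at most $12e^{-s^2/16}$. By the Cauchy--Schwarz inequality, the average of the left side over $i$ is therefore at most $\sqrt{12}\,\delta_0e^{-s^2/32}+2\delta_0^2/s$. We use this bound for $s\geq1$, and the trivial bound $\delta_0$ for $s\leq1$. Adding $12n^{-1/2}e^{-s^2/8}$ gives a total of at most $w(s)$ once $C_0$ is large. \qed

\subsubsection{Proof of Proposition~\ref{prop.stable}}

\noindent{\it Step 1.} We first show that
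\begin{equation}\label{locscale}
|m|+|\sigma-1|\lesssim\delta+\eps .
\end{equation}
Exchanging $z$ and $z'$ replaces $(m,\sigma)$ by $(-m/\sigma,1/\sigma)$, so for this step we may assume $\sigma\leq1$.

We have $w\leq2\delta$, and regularity at $s=0$ gives $|\bar z|\leq4\delta$. The identity $(x-s)_+=x-s+(s-x)_+$ then shows that $|n^{-1}\sum_i(z_i-s)_+-\tau(s)|\leq6\delta$ for all real $s$. The same holds for $z'$.

The function $x\mapsto(x-a)_+-(x-a-1)_+$ takes values in $[0,1]$. Its averages over $(z_i)$ and over $(m+\sigma z_i')$ thus differ by at most $\eps$. Hence, for every real $a$,
\[
\bigg|\int_a^{a+1}\Big\{\Phi(x)-\Phi\Big(\frac{x-m}\sigma\Big)\Big\}\,dx\bigg|\leq\eps+24\delta .
\]
By the mean value theorem, there are $x_1\in[-2,-1]$ and $x_2\in[1,2]$ at which the integrand is at most $\eps+24\delta$ in absolute value. If this is below $\Phi(-2)/2$, applying $\Phi^{-1}$ gives $|x_j-(x_j-m)/\sigma|\lesssim\delta+\eps$ for $j=1,2$. Since $x_2-x_1\geq2$, \eqref{locscale} follows.

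\medskip\noindent{\it Step 2.} By \eqref{locscale} we may assume $|m|\leq1/4$ and $|\sigma-1|\leq1/4$. For $s\geq1$, decompose
\[
x=\max\{-s,\min(x,s)\}+(x-s)_+-(-x-s)_+ ,
\]
and compare the averages of each term over $(z_i)$ and over $(m+\sigma z_i')$. For the first term they differ by at most $2s\eps$. For the other two, note that $(s\mp m)/\sigma\geq s/2$. By regularity, their averages differ by at most
\[
w(s)+\sigma w(s/2)+|E(\pm m+\sigma g-s)_+-E(g-s)_+| .
\]
The partial derivatives of $(m,\sigma)\mapsto E(m+\sigma g-s)_+$ are $1-\Phi$ and $\Phi'$, evaluated at $(s-m)/\sigma$. Both are at most $e^{-s^2/8}$ in the present range. In view of \eqref{locscale},
\[
|\bar z-m-\sigma\bar z'|\lesssim\eps s+(\delta+\eps)e^{-s^2/128}+\delta^2/s .
\]
Take $s=\delta/\sqrt\eps+\sqrt{128\log(e+\delta/\eps)}$. The last two terms are then at most $\eps$ and $\delta\sqrt\eps$, and the first is $\lesssim\Delta(\eps,\delta^2)$. \qed

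\subsubsection{Proof of Proposition~\ref{prop.field}}

For $q=u\T u'$ we have $1-q^3\geq\frac34(1-q)$, and therefore
\begin{equation}\label{increments}
\frac{1-q}{2\pi}\leq2a_3^2(1-q^3)\leq E\{H(u)-H(u')\}^2\leq\frac4\pi\arccos q\leq2|u-u'| .
\end{equation}
Let $\omega(\eta)=\sup_{|u-u'|\leq\eta}|H(u)-H(u')|$. Dudley's bound gives
\begin{equation}\label{modulus}
E\omega(\eta)\lesssim\sqrt{p\,\eta\log(6/\eta)}\quad(0<\eta\leq2),\qquad E\sup_uH(u)\lesssim\sqrt p .
\end{equation}

\noindent{\it Part (i).} The function $\chi(x)=E\sup_u\{H(u)+x\,u\T v\}$ does not depend on $v$. It is convex and even, hence nondecreasing for $x\geq0$. Let $G\sim N(0,I_p)$ be independent of $H$, and note that $E|G|\geq a_1\sqrt p$. By Jensen's inequality, the lower bound in \eqref{increments} and the Sudakov--Fernique inequality,
\[
\chi(a_1s\sqrt p)\leq E\chi(s|G|)=E\sup_u\{H(u)+s\,u\T G\}\leq(1+4\pi s^2)^{1/2}\chi(0).
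\]
Now apply \eqref{modulus}.

\medskip\noindent{\it Part (ii).} The components of $H$ of degree above $d$ form a process that obeys the upper bound in \eqref{increments} and has variance $\sum_{j>d}a_j^2$. By Dudley's bound, its expected uniform norm divided by $\sqrt p$ tends to zero as $d\to\infty$, uniformly in $p$. We may therefore fix $d$ and assume that
\[
H(u)=\sum_{j=3}^da_j\langle G_j,u^{\otimes j}\rangle,
\]
where the tensors $G_j$ have independent $N(0,1)$ entries. The bounds \eqref{modulus} still hold.

Fix $\eta\in(0,1)$ and $\beta\geq1$. Let $\pi_L$ be the uniform law on $\sph\cap L$, and put
\[
F_L=\frac1{\beta\sqrt p}\log\int e^{\beta\sqrt p\,H}\,d\pi_L\leq\sup_{\sph\cap L}H .
\]
The law of $F_L$ does not depend on $L$.

\begin{lemma}\label{lem.variance}
For fixed $d$ and $\beta$, $\var(F_L)\to0$ as $p\to\infty$.
\end{lemma}

Take a net of the orthonormal pairs spanning $L^\perp$. This gives a family $\mathcal L$ of at most $(C/\eta)^{2p}$ subspaces such that every $L$ has an $L'\in\mathcal L$ whose unit vectors all lie within distance $\eta$ of $\sph\cap L$. Hence
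\begin{equation}\label{net}
\inf_L\sup_{\sph\cap L}H\geq\min_{L\in\mathcal L}F_L-\omega(\eta).
\end{equation}
Paouris and Valettas (2018) proved that every square integrable convex function $F$ of a standard Gaussian vector satisfies $P\{F<EF-x\sqrt{\var(F)}\}\leq e^{-cx^2}$ for $x>1$. Each $F_L$ is convex in $(G_j)$. A union bound and Lemma~\ref{lem.variance} give
\begin{equation}\label{union}
E\min_{L\in\mathcal L}F_L\geq EF_L-C\sqrt{\var(F_L)\,p\log(C/\eta)}=EF_L-o(\sqrt p).
\end{equation}

To bound $EF_L$ from below, take $L$ uniformly distributed and independent of $H$. A cap of radius $\eta$ has $\pi_L$-measure at least $(\eta/3)^p$. Given $H$, a maximizer of $H$ lies within distance $\eta$ of $\sph\cap L$ with a probability that does not depend on $H$ and tends to one. Thus
\[
EF_L\geq E\sup_uH(u)-2E\omega(\eta)-o(1)E\omega(2)-\beta^{-1}\sqrt p\log(3/\eta).
\]
Combine this with \eqref{modulus}--\eqref{union} and divide by $\sqrt p$. Letting $p\to\infty$, then $\beta\to\infty$ and finally $\eta\to0$ completes the proof. \qed

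\section{Proof of technical lemmas}\label{lemma.sec}

\subsection{Proof of Lemma~\ref{lem.lipschitz}}

The argument is due to Schechtman (1989). For unit vectors $u$ and $u'$, the vectors $V=Z(u+u')/2$ and $W=Z(u-u')/2$ are independent, and $W\sim N(0,|u-u'|^2I_n/4)$. Given $V$, the difference $f(Zu)-f(Zu')=f(V+W)-f(V-W)$ is an odd, $2$-Lipschitz function of $W$. It is therefore centered and sub-Gaussian with parameter $|u-u'|$. Dudley's bound gives $E\sup_uf(Zu)\leq Ef(z)+C\sqrt p$. The supremum is $1$-Lipschitz in the entries of $Z$, so the lemma follows from Gaussian concentration. \qed

\subsection{Proof of Lemma~\ref{lem.variance}}

This is a superconcentration property of spherical spin glasses. Chen and Sen (2017) proved such a property for the maximum in models of even degree. As our degrees are odd, we give a proof by the interpolation method of Chatterjee (2009).

Write $\xi$ for the truncated covariance function, so that $|\xi(q)|\leq q^2$. For $\alpha\in[0,1]$, take two copies $H_1,H_2$ of $H$ whose corresponding coefficients have correlation $\alpha$. Given these, draw $u_1,u_2$ from the law proportional to $e^{\beta\sqrt pH_1}d\pi_L$ and $u_1',u_2'$ from the law proportional to $e^{\beta\sqrt pH_2}d\pi_L$, all independently. Put $q_{ij}=u_i\T u_j'$, and let $E_\alpha$ denote the total expectation. The four variables $q_{ij}$ have the same law.

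Let $J(\alpha)$ be the expected inner product of the gradients of $F_L$, with respect to $(G_j)$, at the two copies. Differentiation gives $J(\alpha)=E_\alpha\xi(q_{11})$. Expanding $F_L$ in Hermite polynomials gives
\begin{equation}\label{variance}
J(\alpha)=\sum_{j\geq0}b_j\alpha^j,\qquad b_j\geq0,\qquad\sum_jb_j=J(1)\leq1,\qquad\var(F_L)=\sum_{j\geq0}\frac{b_j}{j+1}.
\end{equation}

For $x\geq0$, let $\varphi(\alpha,x)=E_\alpha e^{xpq_{11}^2}$. Gaussian integration by parts yields
\[
\partial_\alpha\varphi=\beta^2p\,E_\alpha\big[e^{xpq_{11}^2}\{\xi(q_{11})-\xi(q_{12})-\xi(q_{21})+\xi(q_{22})\}\big].
\]
By H\"older's inequality, $E_\alpha(q_{11}^{2l}q_{ij}^2)\leq E_\alpha q_{11}^{2l+2}$ for every integer $l\geq0$. Expanding the exponential, we obtain $\partial_\alpha\varphi\leq4\beta^2\partial_x\varphi$. So $\varphi(\alpha,1/4-4\beta^2\alpha)$ is nonincreasing for $0\leq\alpha\leq\alpha_0:=1/(32\beta^2)$.

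At $\alpha=0$, rotation invariance shows that $u_1$ and $u_1'$ are independent with law $\pi_L$. Hence $\varphi(0,1/4)\leq Ee^{pg^2/\{4(p-2)\}}\leq2$ for $p\geq6$. It follows that $\varphi(\alpha_0,1/8)\leq2$, and so $J(\alpha_0)\leq E_{\alpha_0}q_{11}^2\leq8/p$. By \eqref{variance}, $b_j\leq8/(p\alpha_0^j)$. Consequently, for every integer $l\geq1$,
\[
\var(F_L)\leq\frac{8l}{p\,\alpha_0^{\,l}}+\frac1l .
\]
Let $p\to\infty$ and then $l\to\infty$. \qed

\section*{References}
\begin{list}{}{\leftmargin=1.5em\itemindent=-1.5em\itemsep=0pt}\small
\item Chatterjee, S. (2009). Disorder chaos and multiple valleys in spin glasses. arXiv:0907.3381.
\item Chen, M., Gao, C. and Ren, Z. (2018). Robust covariance and scatter matrix estimation under Huber's contamination model. {\it Ann. Statist.} {\bf 46}, 1932--1960.
\item Chen, W.-K. and Sen, A. (2017). Parisi formula, disorder chaos and fluctuation for the ground state energy in the spherical mixed $p$-spin models. {\it Comm. Math. Phys.} {\bf 350}, 129--173.
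\item Chen, Z. and Cherapanamjeri, Y. (2023). Statistical barriers to affine-equivariant estimation. Preprint.
\item Depersin, J. and Lecu\'e, G. (2023). On the robustness to adversarial corruption and to heavy-tailed data of the Stahel--Donoho median of means. {\it Inf. Inference} {\bf 12}, 814--850.
\item Diakonikolas, I., Kane, D. M. and Stewart, A. (2017). Statistical query lower bounds for robust estimation of high-dimensional Gaussians and Gaussian mixtures. {\it Proc. 58th FOCS}.
\item Donoho, D. L. and Gasko, M. (1992). Breakdown properties of location estimates based on halfspace depth and projected outlyingness. {\it Ann. Statist.} {\bf 20}, 1803--1827.
\item Donoho, D. L. and Liu, R. C. (1988). The ``automatic'' robustness of minimum distance functionals. {\it Ann. Statist.} {\bf 16}, 552--586.
\item Dwork, C., Smith, A., Steinke, T., Ullman, J. and Vadhan, S. (2015). Robust traceability from trace amounts. {\it Proc. 56th FOCS}.
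\item Iverson, V., Kamath, G., Mouzakis, A. and Smith, A. (2026). Robust statistical estimators with bounded empirical sensitivity. Preprint.
\item Minasyan, A. and Zhivotovskiy, N. (2023). Statistically optimal robust mean and covariance estimation for anisotropic Gaussians. arXiv:2301.09024.
\item Minsker, S. and Shen, Y. (2024). Improved performance guarantees for Tukey's median. arXiv:2410.00219.
\item Minsker, S. and Yao, S. (2026). Deviation inequalities for U-processes of growing order, with applications to half-space depth. arXiv:2608.12056.
\item Neyman, J. (1937). ``Smooth test'' for goodness of fit. {\it Skand. Aktuarietidskr.} {\bf 20}, 149--199.
\item Paouris, G. and Valettas, P. (2018). A Gaussian small deviation inequality for convex functions. {\it Ann. Probab.} {\bf 46}, 1441--1454.
\item Schechtman, G. (1989). A remark concerning the dependence on $\epsilon$ in Dvoretzky's theorem. {\it Lecture Notes in Math.} {\bf 1376}, 274--277.
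\item Steinhardt, J., Charikar, M. and Valiant, G. (2018). Resilience: a criterion for learning in the presence of arbitrary outliers. {\it Proc. 9th ITCS}.
\item Tukey, J. W. (1975). Mathematics and the picturing of data. {\it Proc. Int. Congress of Mathematicians}, Vol. 2, 523--531.
\item van der Vaart, A. W. and Wellner, J. A. (1996). {\it Weak Convergence and Empirical Processes}. Springer.
\item Zhou, W.-X., Zheng, C. and Zhang, Z. (2015). Two-sample smooth tests for the equality of distributions. arXiv:1509.03459.
\end{list}

\end{document}
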